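\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{Qu}[theorem]{Question}

\newcommand\ab{\mathrm{ab}}
\newcommand\eps{\varepsilon}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand\jj{\mathfrak j}
\newcommand\bV{\mathbf V}
\newcommand\bW{\mathbf W}
\newcommand\ad{\triangleleft}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}

\title[Generic Hopf Galois extensions and commutators]
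{A faithful flatness criterion for the generic Hopf Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kassel and Masuoka proved for several classes of Hopf algebras~$H$ that the free commutative
Hopf algebra~$S(t_H)_{\Theta}$ is faithfully flat, or free, over the generic base algebra~$\cB_H$.
We give a necessary and sufficient condition for faithful flatness, valid for all Hopf algebras.
In characteristic zero, and for pointed Hopf algebras in any characteristic, the condition is
that $H$ be faithfully flat over its commutator subalgebra.
It fails for the quantized enveloping algebras, which answers a question of Kassel and Masuoka
in the negative. We also show that $S(t_H)_{\Theta}$ is faithfully flat over~$\cB_H$ exactly when it
is integral or free, and that it need not be free when $H$ is finite-dimensional.
\end{abstract}

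\maketitle

\section*{Introduction}

This article solves for all Hopf algebras a problem which Kassel and Masuoka
solved in~\cite{KM1} for several classes of them.
Starting from a Hopf algebra~$H$ and an invertible two-cocycle~$\alpha$,
Aljadeff and Kassel~\cite{AK} built a \emph{generic Galois extension}~$\cA_H^{\alpha}$
over a subalgebra~$\cB_H^{\alpha}$ of Takeuchi's free commutative Hopf algebra~$S(t_H)_{\Theta}$.
Every form of the twisted algebra~${}^{\alpha}H$ is a central specialization of~$\cA_H^{\alpha}$.
The converse is true as soon as $S(t_H)_{\Theta}$ is faithfully flat over~$\cB_H^{\alpha}$,
and the problem is to decide when this happens.
By~\cite[Sect.~2]{KM1} one may assume that $\alpha$ is trivial; the subalgebra is then denoted by~$\cB_H$.

It is shown in~\cite{KM1} that $S(t_H)_{\Theta}$ is faithfully flat over~$\cB_H$
if $H$ is finite-dimensional or cocommutative.
It is also shown to be free if $H$ is commutative, or if $H$ is pointed and
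the kernel of $G(H)_{\ab} \to G(H_{\ab})$ is a torsion group.
Question~3.12 of that paper asks whether $t_g\in \cB_H$ implies $t_g^{-1} \in \cB_H$
when $H$ is pointed and $g$ is grouplike; this would give freeness for all pointed Hopf algebras.
The same list of cases appears in~\cite[Sect.~3.3]{KM2}, and we know of no later addition to it.
Geometrically, faithful flatness says that the gauge orbit of the cocycle is closed;
for finite-dimensional~$H$ in characteristic zero this is also part of Meir's work~\cite{Me}.

Our answer is expressed inside~$H$, in terms of the \emph{commutator subalgebra}~$H'$,
which is generated by the elements $S(a_1) S(b_1) a_2 b_2$.
After setting up the notation in Section~\ref{basic} and making two reductions in Section~\ref{reduction},
we prove the following in Section~\ref{flat}.
\begin{itemize}
\item[(i)]
If the ground field has characteristic zero, or if $H$ is pointed, then
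\emph{$S(t_H)_{\Theta}$ is faithfully flat over~$\cB_H$ if and only if $H$ is faithfully flat over~$H'$}
(Theorem~\ref{thm-main}).

\item[(ii)]
In characteristic~$p$ this condition is sufficient but not necessary (Example~\ref{ex-p}).
A weaker condition on the ideals of~$H'$ is necessary and sufficient for \emph{every} Hopf algebra
(Theorem~\ref{thm-all}).

\item[(iii)]
If $H$ is pointed, then $S(t_H)_{\Theta}$ is free over~$\cB_H$ if and only if
the monoid $G(H)\cap H'$ is a group (Theorem~\ref{thm-pointed}).
This fails for~$U_q(\mathfrak g)$, so that the answer to Question~3.12 is negative (Example~\ref{ex-Uq}).

\item[(iv)]
Faithful flatness holds for all compact quantum groups, and whenever each simple subcoalgebra of~$H$
lies in a finite-dimensional Hopf subalgebra (Corollary~\ref{coro-classes}).
\end{itemize}

Section~\ref{free} deals with freeness. When $S(t_H)_{\Theta}$ is faithfully flat,
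it is integral over~$\cB_H$ if $H_{\ab}$ is algebraic, and free otherwise (Theorem~\ref{thm-free}).
This gives a complete answer to the integrality question raised in~\cite[Question~6.1]{Ka}.
Two examples show that freeness can fail in the finite-dimensional and in the cocommutative cases of~\cite{KM1}.
We do not obtain a freeness criterion for non-pointed~$H$ with $H_{\ab}$ algebraic.

The commutator subalgebra was introduced for semisimple Hopf algebras by Burciu~\cite{Bu},
and described by means of commutators by Cohen and Westreich~\cite{CW}; ours is its right-handed version.
Our use of flips and traces is inspired by Deligne's construction of fibre functors~\cite[Sect.~7]{De},
and our use of minors by Skryabin's treatment of Fitting ideals~\cite[Sect.~1]{Sk}.

We work over a field~$k$ and write $\Delta(x) = x_1\otimes x_2$.
The symbols $\eps$, $S$, $G(H)$ stand for the counit, the antipode and the group of grouplike elements of~$H$.
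The antipode is not assumed to be bijective.
The largest commutative quotient of an algebra~$Z$ is denoted by~$Z_{\ab}$.

\section{The basic objects}\label{basic}

\subsection{The generic Galois extension}

Fix a Hopf algebra~$H$ and put $\cS = S(t_H)_{\Theta}$.
This commutative Hopf algebra is a localization of the symmetric algebra~$S(t_H)$
on the symbols~$t_x$ ($x\in H$); see~\cite{Ta1}.
The coalgebra map $x\mapsto t_x$ has a convolution inverse $x\mapsto t^{-1}_x$, and it is
universal among the convolution-invertible linear maps from~$H$ to a commutative algebra.
The subalgebra $\cB = \cB_H$ is generated by the elements
\[
\sigma(x,y) = t_{x_1} t_{y_1} t^{-1}_{x_2y_2}
\quad\text{and}\quad
\sigma^{-1}(x,y) = t_{x_1y_1} t^{-1}_{x_2} t^{-1}_{y_2} \, .
\]
For a non-trivial cocycle we have $\cB_H^{\alpha} = \cB_L$, where $L = {}^{\alpha}H^{\alpha^{-1}}$
\cite[Prop.~2.1]{KM1}. Hence all our results apply to $(H,\alpha)$ after replacing $H$ by~$L$.

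We shall use three known facts.
\begin{itemize}
\item[(F1)] The algebra $\cB$ is a left coideal subalgebra of~$\cS$, the module $\cS$ is flat over~$\cB$,
and $\cS/\cB^+\cS \cong H_{\ab}$, where $\cB^+ = \cB\cap \ker\eps$ \cite[Prop.~3.1, Prop.~3.4, Th.~3.5]{KM1}.
\item[(F2)] If $H$ is pointed and $\cS$ is faithfully flat over~$\cB$, then it is free \cite[Lemma~3.11]{KM1}.
\item[(F3)] If $\cS$ is faithfully flat over~$\cB$, then $\Spec\cS\to \Spec\cB$ is a torsor
under $\Spec H_{\ab}$; in particular, $\cS\otimes_{\cB}\cS \cong \cS\otimes H_{\ab}$ \cite[Th.~3]{Ta2}.
\end{itemize}

We view $\cS$ and~$H$ as subalgebras of~$\cS\otimes H$. The maps
\[
x\mapsto X_x = t_{x_1}\otimes x_2 \quad\text{and}\quad x\mapsto X^{-1}_x = t^{-1}_{x_2}\otimes S(x_1)
\]
are convolution inverses of each other, and $X_xX_y = \sigma(x_1,y_1) X_{x_2y_2}$.
The generic Galois extension $\cA = \cA_H$ can therefore be identified with the $\cB$-span of the elements~$X_x$.
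When $x$ runs over a basis of~$H$, these elements form a basis of~$\cA$ over~$\cB$
and of~$\cS\otimes H$ over~$\cS$. Since $X_1 = t_1$ is a unit of~$\cB$, we have $\cA\cap \cS = \cB$.

The element $p'_x = t^{-1}_{S(x_1)} t^{-1}_{x_2}$ lies in~$\cB$ \cite[Prop.~4.2]{KM1},
so that $X^{-1}_x = X_{S(x_1)}\, p'_{x_2}$ lies in~$\cA$. Moreover,
\begin{equation}\label{sigmaX}
\sigma(x,y) = X_{x_1}X_{y_1}X^{-1}_{x_2y_2} \quad\text{and}\quad
\sigma^{-1}(x,y) = X_{x_1y_1}X^{-1}_{y_2}X^{-1}_{x_2} \, .
\end{equation}
Thus $\cA$ is the algebra generated by all $X_x$ and~$X^{-1}_x$.

An algebra morphism $\chi:\cB\to K$ to a field defines a \emph{central specialization} $Z = K\otimes_{\cB}\cA$.
It is a \emph{form} of~$H$ if $K'\otimes_K Z\cong K'\otimes H$ as comodule algebras
over some extension field~$K'$ of~$K$.

\begin{lemma}\label{lem-form}
The following are equivalent:
(a)~$K\otimes_{\cB}\cS\neq 0$; (b)~$Z$ is a form of~$H$; (c)~$Z_{\ab}\neq 0$.
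\end{lemma}

\begin{proof}
If $K'$ is a field quotient of $K\otimes_{\cB}\cS$, then
$K'\otimes_K Z = K'\otimes_{\cS}(\cS\otimes_{\cB}\cA) \cong K'\otimes H$.
So (a) implies~(b). The counit of~$H$ shows that (b) implies~(c).
Finally, the universal property gives an algebra morphism $\cS\to Z_{\ab}$ sending $t_x$ to the class of~$X_x$.
It is $\cB$-linear by~\eqref{sigmaX}, whence (c) implies~(a).
\end{proof}

\subsection{The commutator subalgebra}

For $a,b\in H$ set
\[
\{a,b\} = S(a_1)S(b_1)a_2b_2 \quad\text{and}\quad a\ad b = S(b_1)\, a\, b_2 \, .
\]
Let $H'$ be the subalgebra generated by all~$\{a,b\}$.
It is a right coideal subalgebra, because
$\Delta\{a,b\} = \{a_2,b_2\}\otimes S(a_1)S(b_1)a_3b_3$.
A two-sided ideal of~$H'$ is \emph{costable} if it is a right coideal of~$H$. We have
\begin{equation}\label{ad}
a\ad b = a_1\{a_2,b\} \quad\text{and}\quad ab = b_1(a\ad b_2) \, .
\end{equation}

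\begin{lemma}\label{lem-ideal}
(a) Let $I$ be a right ideal of~$H'$ which is a right coideal of~$H$.
Then $I\ad H\subset I$ and $I$ is a costable ideal. If $I\neq 0$, then $HI = H$.

(b) Let $C$ be a subcoalgebra generating the algebra~$H$. If $E$ is a subalgebra such that
$E\ad C\subset E$ and $\{C,C\}\subset E$, then $H'\subset E$.
\end{lemma}

\begin{proof}
(a) The first formula in~\eqref{ad} gives $I\ad H\subset I$, and in particular $H'\ad H\subset H'$.
The second one then gives $H'I\subset I$ and $IH\subset HI$.
If $I\neq0$, it contains an element~$x$ with $\eps(x) = 1$, and $1 = x_1S(x_2)\in IH$.

(b) We have $E\ad H\subset E$. Now use induction and the identities
\[
\{a,bc\} = \{a_1,c_1\}\,(\{a_2,b\}\ad c_2)\, , \qquad
\{ab,c\} = (\{a,c_1\}\ad b_1)\,\{b_2,c_2\} \, ,
\]
which follow from~\eqref{ad}.
\end{proof}

\subsection{Admissible maps}\label{adm}

In Sections~\ref{basic}--\ref{flat} a \emph{comodule} is a finite-dimensional right $H$-comodule.
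Given a basis $(v_j)$ of a comodule~$V$, write its coaction as $v_j\mapsto \sum_i v_i\otimes u_{ij}$.
We obtain invertible matrices
\[
u_V = (u_{ij})\, , \qquad T_V = (t_{u_{ij}}) \, , \qquad X_V = (X_{u_{ij}}) = T_V u_V
\]
over $H$, $\cS$ and~$\cA$ respectively, and $u_V^{-1} = (S(u_{ij}))$.
The Kronecker product $P\otimes Q$ of two matrices has entries $P_{ij}Q_{kl}$, in this order;
thus $u_{V\otimes W} = u_V\otimes u_W$.
The dual comodule~$V^*$ is defined by the transpose of~$u_V^{-1}$.
The evaluation $V^*\otimes V\to k$ and the coevaluation $k\to V\otimes V^*$ are colinear.

For an arbitrary \emph{linear} map $f:V\to W$ between comodules, put
\[
f^H = u_W^{-1}\, f\, u_V \, .
\]
We call the entries of~$f^H$ the \emph{coefficients} of~$f$.
We say that $f$ is \emph{admissible} if they lie in~$H'$,
and then denote by~$J(f)$ the two-sided ideal of~$H'$ which they generate.

\begin{lemma}\label{lem-adm}
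(a) Colinear maps and flips $V\otimes W\to W\otimes V$ are admissible.
So are linear combinations, compositions and tensor products of admissible maps.
If $f$ has its coefficients in a two-sided ideal~$I$ of~$H'$, then so do
$gf$, $fg$ and $g\otimes f$ for admissible~$g$.

(b) The coefficients of~$f$ span a right coideal, which is non-zero if $f\neq 0$.
In particular $J(f)$ is costable.
If $U$ is a finite-dimensional right coideal of~$H$, the coefficients of
$\eps_U = \eps|_U : U\to k$ span~$U$.

(c) Let $V_0\subset V_1\subset V$ and $W_0\subset W_1\subset W$ be subcomodules with $f(V_i)\subset W_i$.
In adapted bases, the coefficients of the induced map $V_1/V_0\to W_1/W_0$ are among those of~$f$.
\end{lemma}

\begin{proof}
(a) We have $f^H = f$ for colinear~$f$.
The coefficients of the flip are the commutators of the entries of~$u_V$ with those of~$u_W$.
The rest follows from $(gf)^H = g^Hf^H$, from $(\id\otimes f)^H = \id\otimes f^H$,
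and from the fact that $f\otimes\id$ is obtained from $\id\otimes f$ by composing with flips.

(b) We have $\eps(f^H) = f$ and
$\Delta(f^H_{ij}) = \sum_{b,c} f^H_{bc}\otimes S((u_W)_{ib})\,(u_V)_{cj}$.
The entries of $\eps_U u_U$ are the basis vectors of~$U$.

(c) The three factors of~$f^H$ are block triangular.
\end{proof}

A \emph{word} $\bV = (V_1,\ldots,V_m)$ is a finite sequence of comodules, called its letters.
We identify it with $V_1\otimes\cdots\otimes V_m$, the empty word being~$k$, and we set
\[
T_{\bV} = T_{V_1}\otimes\cdots\otimes T_{V_m} \, , \qquad
X_{\bV} = X_{V_1}\otimes\cdots\otimes X_{V_m} = T_{\bV}u_{\bV} \, .
\]
The matrix $X_{\bV}$ is invertible over~$\cA$. For a linear map $f:\bV\to\bW$ put
\begin{equation}\label{fS}
f^{\cS} = T_{\bW}\, f\, T_{\bV}^{-1} = X_{\bW}\, f^H X_{\bV}^{-1} \, .
\end{equation}
The operation $f\mapsto f^{\cS}$ respects compositions and tensor products, and it fixes the permutations of letters.
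Applying~\eqref{fS} to flips, we see that
\[
H'\subset \cA \, .
\]
Hence for admissible~$f$ the entries of~$f^{\cS}$ lie in $\cA\cap\cS = \cB$.
Let $\jj(f)$ be the ideal of~$\cB$ which they generate.
By~\eqref{fS} we have $\jj(f)\cA = \cA J(f)\cA$. Since $\cA$ is free over~$\cB$, it follows that
\begin{equation}\label{jJ}
\jj(f) = \cB \quad\Longleftrightarrow\quad 1\in \cA J(f)\cA \, .
\end{equation}

\section{Reduction to admissible maps}\label{reduction}

We now translate the faithful flatness of~$\cS$ over~$\cB$, and that of~$H$ over~$H'$,
into statements on the ideals just defined.

\begin{prop}\label{prop-B}
The $\cB$-module $\cS$ is faithfully flat if and only if $\jj(f) = \cB$
for every non-zero admissible map~$f$ between words.
\end{prop}

\begin{proof}
If $f\neq0$, then $\jj(f)\cS = \cS$ by~\eqref{fS}. The condition is therefore necessary.

Assume that it holds. By~(F1) and Lemma~\ref{lem-form} it suffices to show that $Z_{\ab}\neq 0$
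for the specialization~$Z$ at any $\chi:\cB\to K$.
Suppose that $Z_{\ab} = 0$. Then there is a finite-dimensional subcoalgebra $C\ni 1$ such that
the unit of~$Z$ is a $K$-linear combination of the images of the elements
\begin{equation}\label{comm}
X_x\,(X_aX_b - X_bX_a)\,X_y \qquad (x,a,b,y\in C).
\end{equation}
Choose a basis $(c_i)$ of~$C$ and write $\Delta(c_i) = \sum_j u_{ij}\otimes c_j$.
The matrix $(u_{ij})$ defines a comodule structure on the dual space~$V$ of~$C$.
The counit is a vector $\eps\in V$, and $X_V\eps$ is the column $(X_{c_i})$.
In the same way the subcoalgebra~$C^4$, spanned by the products of four elements of~$C$,
with a basis~$(c'_l)$, gives a comodule~$W$.

The transpose $m:W\to V^{\otimes 4}$ of the multiplication and the evaluation $\iota:W\to k$ at~$1$
are colinear. We have $m\eps = \eps^{\otimes4}$ and $\iota\eps = 1$. By~\eqref{fS},
\[
(X_V\eps)^{\otimes 4} = m^{\cS}X_W\eps \quad\text{and}\quad 1 = \iota^{\cS}X_W\eps \, .
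\]
Let $f = (\id - \tau)\, m$, where $\tau$ exchanges the two middle letters of~$V^{\otimes4}$.
The rows of~$f^{\cS}$ are then the coordinates, with respect to the~$X_{c'_l}$,
of the elements~\eqref{comm} with $x,a,b,y$ basis vectors. The row~$\iota^{\cS}$ consists of the coordinates of~$1$.
So $\chi(\iota^{\cS})$ is a linear combination of the rows of~$\chi(f^{\cS})$.

Let $r$ be the rank of~$f$. The minors of order $r+1$ of~$f^{\cS}$ vanish by~\eqref{fS}.
Hence $\chi$ kills all minors of order $r+1$ of the matrix obtained by appending the row~$\iota^{\cS}$ to~$f^{\cS}$.
Consider the admissible map
\[
h = (f^{\otimes r}\otimes\iota)\circ \sum_{s\in \mathfrak S_{r+1}} \sgn(s)\, s
\; : \; W^{\otimes(r+1)}\longrightarrow V^{\otimes 4r} \, .
\]
Each non-zero entry of~$h^{\cS}$ is such a minor, up to sign; so $\chi(\jj(h)) = 0$.
On the other hand $f\eps = 0$ and $\iota\eps = 1$. Thus $\iota$ is not in the row space of~$f$,
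and $h\neq0$. This contradicts $\jj(h) = \cB$.
\end{proof}

\begin{prop}\label{prop-H}
The right $H'$-module $H$ is faithfully flat if and only if $0$ and~$H'$ are the only costable ideals of~$H'$.
\end{prop}

\begin{proof}
If $I\neq0$ is costable, then $H\otimes_{H'}(H'/I) = 0$ by Lemma~\ref{lem-ideal}\,(a).
The condition is therefore necessary.

Assume that it holds. We claim that for every admissible $f:V\to W$ there is a matrix~$G$ over~$H'$ with
$f^H = f^HGf^H$. We may suppose that the rank~$r$ of~$f$ is positive.
Set $Y = (W^*)^{\otimes r}\otimes V^{\otimes r}$ and define $h:Y\to k$ and $g:Y\otimes W\to V$ by
\begin{gather*}
h(\xi_1\otimes\cdots\otimes\xi_r\otimes v_1\otimes\cdots\otimes v_r) = \det\bigl(\xi_i(fv_j)\bigr) \, , \\
g(\xi_1\otimes\cdots\otimes\xi_r\otimes v_1\otimes\cdots\otimes v_r\otimes w) = \textstyle\sum_j D_j\, v_j \, ,
\end{gather*}
where $D_j$ is the previous determinant with $fv_j$ replaced by~$w$.
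Both maps are built from~$f$, flips and evaluations, hence are admissible, and $h\neq 0$.
As $f$ has rank~$r$, Cramer's rule gives
\[
h\otimes f = f\circ g\circ(\id_Y\otimes f) \, .
\]
By Lemmas~\ref{lem-ideal}\,(a) and~\ref{lem-adm}\,(b), the right ideal generated by the entries of the row~$h^H$
is a non-zero costable ideal. So there is a column~$y$ over~$H'$ with $h^Hy = 1$.
The matrix $s_V = (\id_Y\otimes u_V^{-1})(y\otimes u_V)$ has its entries in $H'\ad H\subset H'$.
Directly from the definitions,
\[
(h\otimes\id_V)^H s_V = u_V^{-1}(h^Hy)\,u_V = \id_V
\quad\text{and}\quad
(\id_Y\otimes f^H)\,s_V = s_Wf^H \, .
\]
Therefore $f^H = (h\otimes f)^Hs_V = f^Hg^Hs_Wf^H$, which proves the claim.
It follows that the cokernel of $f^H:V\otimes H'\to W\otimes H'$ is a projective right $H'$-module.

Now let $N$ be a relative Hopf module, that is, a right $H'$-module with a compatible right $H$-coaction.
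It is a quotient of the Hopf module $N\otimes H'$, and the same applies to the kernel of this quotient map.
Hence $N$ is a direct limit of cokernels of Hopf module morphisms
$F:V\otimes H'\to W\otimes H'$, where $V$ and~$W$ are finite-dimensional.
View $F$ as a matrix over~$H'$ and put $f = \eps(F)$.
Applying the counit of~$H'$ to the colinearity condition, we get $u_WF = fu_V$, that is, $F = f^H$.
So $N$ is flat. In particular $H$ and $H/H'$ are flat, and $H$ is faithfully flat.
\end{proof}

\section{Faithful flatness results}\label{flat}

\subsection{The criterion}

Here is our main result.

\begin{theorem}\label{thm-main}
For a Hopf algebra~$H$ consider the following conditions:
\begin{itemize}
\item[(a)] $S(t_H)_{\Theta}$ is faithfully flat over~$\cB_H$;
\item[(b)] every central specialization of~$\cA_H$ is a form of~$H$;
\item[(c)] $H$ is faithfully flat as a right $H'$-module;
\item[(d)] $0$ and $H'$ are the only costable ideals of~$H'$.
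\end{itemize}
One always has $(a)\Leftrightarrow(b)\Leftarrow(c)\Leftrightarrow(d)$.
If $k$ has characteristic zero, or if $H$ is pointed, the four conditions are equivalent.
\end{theorem}

The algebras $\cS$, $\cB$, $\cA$ and~$H'$ commute with extension of the ground field.
Conditions~(a) and~(c) are insensitive to such an extension,
so that nothing is lost in supposing $k$ algebraically closed.

To cover the remaining Hopf algebras we need one more notion.
A \emph{permutation operator} is an endomorphism~$e$ of a word
$V_1^{\otimes m_1}\otimes\cdots\otimes V_r^{\otimes m_r}$, with $V_1,\ldots,V_r$ \emph{simple} comodules,
given by an element of the group algebra of $\mathfrak S_{m_1}\times\cdots\times\mathfrak S_{m_r}$.
It is admissible and $e^{\cS} = e$.

\begin{theorem}\label{thm-all}
Let $H$ be any Hopf algebra over an algebraically closed field.
Then $S(t_H)_{\Theta}$ is faithfully flat over~$\cB_H$ if and only if every non-zero costable ideal of~$H'$
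contains~$J(e)$ for some non-zero permutation operator~$e$.
\end{theorem}

Both theorems rest on a descent lemma from~$\cA$ to~$H'$.
Its proof uses Schur--Weyl duality in arbitrary characteristic:
over an infinite field, each $GL(V)$-equivariant endomorphism of~$V^{\otimes m}$
is a linear combination of permutations~\cite{DP}.

\begin{lemma}\label{lem-key}
Let $k$ be algebraically closed, $I$ a costable ideal of~$H'$,
and $U$ a finite-dimensional right coideal of~$H$ contained in~$\cA I\cA$.

(a) There is a non-zero permutation operator~$e$ such that $e\otimes\eps_U$ has its coefficients in~$I$.

(b) If $k$ has characteristic zero or $H$ is pointed, then $U\subset I$.
\end{lemma}

\begin{proof}
We prove (a) in four steps.

\emph{Step 1: clearing denominators.}
Let $\cU\subset S(t_H)\otimes H$ be the algebra generated by the elements~$X_x$.
For a comodule~$V$ a direct computation gives
\[
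X_V\,(X_{V^*})^t = T_V\,(T_{V^*})^t \, ,
\]
the exponent~$t$ denoting transposition.
The entries of this matrix lie in~$\cU$ and are central.
Its determinant $\delta_V = \det T_V\cdot\det T_{V^*}$ is thus a central element of~$\cU$,
and $\delta_VX_V^{-1}$ has its entries in~$\cU$ (compare~\cite[Sect.~3.2]{KM2}).
Since $\delta_{V\oplus W} = \delta_V\delta_W$, we get $\cA\subset\bigcup_V\delta_V^{-1}\,\cU$.
Moreover $I\,\cU\subset\cU I$, because $xX_a = X_{a_1}(x\ad a_2)$ for $x, a\in H$.

Consequently $\delta U\subset\cU I$ for some $\delta = \delta_V$ with $n = \dim V>0$.
The element~$\delta$ is grouplike in~$\cS$, and homogeneous of degree $N = 2n$ in~$S(t_H)$.
Compare the components of degree~$N$. We find a finite-dimensional subcoalgebra~$C$
such that $\delta\in S^N(t_C)$ and $\delta U$ lies in the span of the elements
$X_{c^1}\cdots X_{c^N}\,x$ with $c^i\in C$ and $x\in I$.
Regard $C$ as a comodule, let $\pi:C^{\otimes N}\to S^N(t_C)$ be the multiplication map,
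and choose $d\in C^{\otimes N}$ with $\pi d = \delta$.
What we have found is a matrix~$w$ over~$I$ such that
\begin{equation}\label{w}
\pi\, u_{C^{\otimes N}}\, w = \pi\, d\, \eps_U\, u_U \, .
\end{equation}

\emph{Step 2: symmetrizing.}
We construct an integer $M\geq0$ and a linear combination~$\theta$ of permutations of
$C^{\otimes M}\otimes C^{\otimes N}$ which factors through $\id\otimes\pi$ and for which the map
\[
f = \theta\circ(\id\otimes d) : C^{\otimes M}\longrightarrow C^{\otimes(M+N)}
\]
is non-zero. In characteristic zero, take $M = 0$ and let $\theta$ be the symmetrizer.

In characteristic $p>0$, let $l = \dim C$, let $q>N$ be a power of~$p$, and put $M = l(q-1)-N$.
The group $GL(C)$ acts on the truncated polynomial algebra $R = S(t_C)/(t_c^{\,q}\mid c\in C)$.
The top component of~$R$ is a line, of degree $M+N$, on which $GL(C)$ acts by~$\det^{q-1}$.
Identify this line with $k\,\omega^{\otimes(q-1)}\subset C^{\otimes(M+N)}$,
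where $\omega\in C^{\otimes l}$ is a non-zero alternating tensor.
Multiplication in~$R$ then defines a $GL(C)$-equivariant endomorphism~$\theta$ of~$C^{\otimes(M+N)}$.
It is a combination of permutations by Schur--Weyl duality.
As $N<q$, the image of~$\delta$ in~$R$ is non-zero. It therefore has a non-zero multiple of top degree, and $f\neq0$.

Since $\theta$ factors through $\id\otimes\pi$, Equation~\eqref{w} yields
\begin{align*}
(f\otimes\eps_U)^H & = u_{C^{\otimes(M+N)}}^{-1}\,\theta\,(u_{C^{\otimes M}}\otimes d\,\eps_Uu_U) \\
& = u_{C^{\otimes(M+N)}}^{-1}\,\theta\,(u_{C^{\otimes M}}\otimes u_{C^{\otimes N}}w)
= \theta^H(\id\otimes w) \, .
\end{align*}
So $f\otimes\eps_U$ has its coefficients in~$I$.

\emph{Step 3: equivariance.}
The equality $\Delta(\delta) = \delta\otimes\delta$ says that $\pi\,T_C^{\otimes N}d = \delta\cdot\pi d$,
where the first factor is a scalar in~$\cS$.
Since $\theta$ commutes with~$T_C^{\otimes(M+N)}$, it follows that $f^{\cS} = \delta f$.
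Let $\zeta:(V^*)^{\otimes n}\otimes V^{\otimes n}\to k$ be the admissible map given by $\det(\xi_i(v_j))$.
Then $\zeta^{\cS} = \delta^{-1}\zeta$.
Hence $g = \zeta\otimes f$ is a non-zero map between words, $g^{\cS} = g$,
and $g\otimes\eps_U$ has its coefficients in~$I$.

\emph{Step 4: passing to simple comodules.}
Choose a composition series of each letter, and filter the source and the target of~$g$ lexicographically.
We get increasing filtrations $(F_i)$ and~$(F'_j)$ which are preserved by the matrices $u$ and~$T$ of the two words.
Their successive quotients are words in simple comodules.
Take $i$ minimal with $g(F_i)\neq0$, then $j$ minimal with $g(F_i)\subset F'_j$.
The induced map $e:F_i/F_{i-1}\to F'_j/F'_{j-1}$ is non-zero and $e^{\cS} = e$.
By Lemma~\ref{lem-adm}\,(c), the map $e\otimes\eps_U$ has its coefficients in~$I$.

As $k$ is algebraically closed, the entries of the matrices~$u_W$, for pairwise non-isomorphic simple~$W$,
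are linearly independent. The entries of the~$T_W$ are then algebraically independent.
So $e^{\cS} = e$ means that $e$ is equivariant under $\prod_W GL(W)$.
Looking at scalar matrices, we see that each~$W$ occurs equally often in the source and in the target.
After a reordering of the letters, $e$ is a permutation operator by Schur--Weyl duality. This proves~(a).

Under the hypothesis of~(b) there is a permutation~$s$ of the letters with $\tr(se)\neq0$.
If $H$ is pointed this is clear, since $e$ acts on a line.
In characteristic zero, $e$ belongs to the image of the group algebra of a finite group,
and the trace form of this semisimple matrix algebra is non-degenerate.
Now $\tr(se)\,\eps_U$ is obtained from $\id\otimes e\otimes\eps_U$ by composing with a coevaluation,
a flip, $s$ and an evaluation. By Lemma~\ref{lem-adm}\,(a) and~(b) we conclude that $U\subset I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
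Suppose that $\cS$ is faithfully flat and let $I\neq0$ be costable.
Choose a non-zero finite-dimensional right coideal $U_0\subset I$.
Proposition~\ref{prop-B} and~\eqref{jJ}, applied to~$\eps_{U_0}$, give
\begin{equation}\label{one}
1\in\cA I\cA \, .
\end{equation}
Lemma~\ref{lem-key}\,(a) with $U = k1$ provides the required~$e$.

Conversely, let $f\neq0$ be admissible, and let $e\neq0$ be a permutation operator with $J(e)\subset J(f)$.
We have $\jj(e) = \cB$ because $e^{\cS} = e$. Hence $\jj(f) = \cB$ by~\eqref{jJ},
and Proposition~\ref{prop-B} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Lemma~\ref{lem-form} and~(F1) give $(a)\Leftrightarrow(b)$,
and Proposition~\ref{prop-H} is $(c)\Leftrightarrow(d)$.
Under~(d) we have $J(f) = H'$ for all admissible $f\neq0$; so (a) follows from~\eqref{jJ}
and Proposition~\ref{prop-B}.
Finally, assume (a) and one of the two extra hypotheses.
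It suffices to prove~(c), equivalently~(d), when $k$ is algebraically closed.
A non-zero costable ideal~$I$ satisfies~\eqref{one}, and $1\in I$ by Lemma~\ref{lem-key}\,(b).
\end{proof}

\subsection{Pointed Hopf algebras}

In this case the criterion involves only grouplike elements.

\begin{theorem}\label{thm-pointed}
Let $H$ be a pointed Hopf algebra.

(a) For $g\in G(H)$, we have $t_g\in\cB_H$ if and only if $g^{-1}\in H'$.

(b) The $\cB_H$-module $S(t_H)_{\Theta}$ is free if and only if the monoid $G(H)\cap H'$ is a group.
Otherwise it is not even faithfully flat.
\end{theorem}

This monoid contains the commutator subgroup of~$G(H)$ and maps trivially to~$G(H_{\ab})$.
It is therefore a group under the torsion hypothesis of~\cite[Th.~3.9]{KM1}.

\begin{proof}
(a) We may extend the ground field. Since $X_g = t_g\otimes g$ is invertible in~$\cA$ and $\cA\cap\cS = \cB$,
we have $t_g\in\cB$ if and only if $g^{-1}\in\cA$.
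By Lemma~\ref{lem-key}\,(b), with $I = H'$ and $U = kg^{-1}$, this forces $g^{-1}\in H'$.
The converse holds because $H'\subset\cA$.

(b) Every non-zero right coideal of~$H$ contains a grouplike element.
On the other hand, $gH'$ is a costable ideal for each $g\in G(H)\cap H'$, by Lemma~\ref{lem-ideal}\,(a).
So Condition~(d) of Theorem~\ref{thm-main} means that $G(H)\cap H'$ is a group. Now use~(F2).
\end{proof}

To compute~$H'$ in examples, note that if $\Delta(y) = y\otimes g+1\otimes y$ with $g$ grouplike, then
\begin{equation}\label{skew}
a\ad y = ay-y\,(a\ad g) \quad\text{and}\quad \{y,a\} = y\ad a-y\,\{g,a\} \, .
\end{equation}

\begin{prop}\label{prop-diag}
Suppose that $H$ is generated by an abelian group~$G$ of grouplike elements and by elements~$y_i$ such that
$\Delta(y_i) = y_i\otimes g_i+1\otimes y_i$ with $g_i\in G$, and
$g^{-1}y_ig = \chi_i(g)\,y_i$ for non-trivial characters~$\chi_i$ of~$G$.
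Then $H'$ is the subalgebra generated by the~$y_i$.
\end{prop}

\begin{proof}
Call this subalgebra~$E$. We have $\{g,y_i\} = (1-\chi_i(g))\,y_i$, whence $E\subset H'$.
By~\eqref{skew}, Lemma~\ref{lem-ideal}\,(b) applies to~$E$ and to the span of~$G$ and the~$y_i$.
\end{proof}

\begin{exa}\label{ex-Uq}
Let $\mathfrak g\neq0$ be a semisimple Lie algebra and $H = U_q(\mathfrak g)$, where $q$ is not a root of unity.
We use the notation of~\cite[Chap.~4]{Ja}, in which
\[
\Delta(E_i) = E_i\otimes1+K_i\otimes E_i \, , \qquad \Delta(F_i) = F_i\otimes K_i^{-1}+1\otimes F_i \, .
\]
By Proposition~\ref{prop-diag}, the algebra $H'$ is generated by the elements $F_i$ and $e_i = E_iK_i^{-1}$.
They satisfy
\[
q^{-(\alpha_i,\alpha_j)}\,e_iF_j-F_je_i = \delta_{ij}\,\frac{1-K_i^{-2}}{q_i-q_i^{-1}} \, .
\]
Hence $H'$ is spanned by the products of a monomial in the~$F_i$, a monomial in the~$K_i^{-2}$,
and a monomial in the~$e_i$.
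The triangular decomposition $H\cong U^-\otimes U^0\otimes U^+$ now shows that
$G(H)\cap H'$ is the free commutative monoid on the~$K_i^{-2}$.

Thus $\cS$ is \emph{not} faithfully flat over~$\cB$, and some central specialization of~$\cA$ is not a form of~$H$.
For $g = K_i^2$ we have $t_g\in\cB$, whereas $t_{g^{-1}}\notin\cB$.
This answers~\cite[Question~3.12]{KM1} in the negative.
\end{exa}

\begin{exa}\label{ex-monoid}
Over any field, \emph{every} submonoid~$M$ of an abelian group~$G$ occurs as $G(H)\cap H'$.
Let $H$ be the iterated Ore extension of~$kG$ with generators $x_m$, $y_m$ ($m\in M$),
in which $G$ is central and all generators commute, except that
\[
x_my_m-y_mx_m = 1-m \, .
\]
Declare $G$ grouplike, $y_m$ primitive, and $\Delta(x_m) = x_m\otimes m+1\otimes x_m$.
This makes $H$ a pointed Hopf algebra with $G(H) = G$.
By~\eqref{skew} we have $\{x_m,y_m\} = 1-m = -\{y_m,x_m\}$, and the other commutators of generators are scalars.
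So $H' = kM$ by Lemma~\ref{lem-ideal}\,(b), and $\cS$ is free over~$\cB$ exactly when $M$ is a subgroup.
For $M = G = \ZZ$ the kernel of $G(H)_{\ab}\to G(H_{\ab})$ is infinite cyclic.
The torsion hypothesis of~\cite{KM1} is therefore not necessary.
\end{exa}

\subsection{Other Hopf algebras}

Condition~(d) is often easy to check.
Recall from~\cite{DK} that a \emph{CQG algebra} is a complex Hopf $*$-algebra
spanned by the entries of unitary matrices~$u_V$.
It has a linear form~$h$ such that $x_1h(x_2) = h(x)1$ for all~$x$, and $h(xx^*)>0$ for $x\neq0$.

\begin{corollary}\label{coro-classes}
The $\cB_H$-module $S(t_H)_{\Theta}$ is faithfully flat in each of the following cases:
\begin{itemize}
\item[(a)] every simple subcoalgebra of~$H$ lies in a finite-dimensional Hopf subalgebra;
\item[(b)] $H'$ is a Hopf subalgebra of~$H$;
\item[(c)] $H$ is a CQG algebra.
\end{itemize}
\end{corollary}

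Case~(a) contains the finite-dimensional case, and is stable under cocycle deformation.
Case~(b) contains the commutative case, where $H' = k$, and the cocommutative case, where $S\{a,b\} = \{b,a\}$.
Together with Theorem~\ref{thm-pointed} this recovers all the cases of faithful flatness found in~\cite{KM1}.

\begin{proof}
Let $I\neq0$ be a costable ideal of~$H'$. We show that $1\in I$.

(a) The ideal $I$ contains a simple right coideal. So $I_1 = I\cap H_1\neq0$
for some finite-dimensional Hopf subalgebra~$H_1$.
As in Lemma~\ref{lem-ideal}\,(a), we have $I_1H_1 = H_1$.
A finite-dimensional Hopf algebra is free on both sides over its right coideal subalgebras~\cite[Th.~6.1]{Sk}.
Applying this to $H'\cap H_1$, we get $I_1 = H'\cap H_1$.

(b) If $x\in I$ and $\eps(x) = 1$, then $1 = x_1S(x_2)\in IH' = I$.

(c) If $u_V$ and~$u_W$ are unitary and $\tau$ is the flip, then $\tau^H$ is unitary with inverse~$(\tau^{-1})^H$.
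Hence $H'$ is stable under~$*$. For $0\neq x\in I$ we have $xx^*\in I$, and so $h(xx^*)1\in I$.
(Faithful flatness over coideal $*$-subalgebras is known in general, by~\cite{Ch}.)
\end{proof}

The last example of this section shows that Theorem~\ref{thm-all} cannot be replaced by Theorem~\ref{thm-main}
in positive characteristic.

\begin{exa}\label{ex-p}
Let $k$ be algebraically closed of characteristic $p>0$, with an element~$\lambda$
transcendental over the prime field. Choose $m\geq2$ prime to~$p$ and put
\[
E = \begin{pmatrix} 0 & I_m\\ \lambda I_m & 0\end{pmatrix} .
\]
Let $H$ be the Hopf algebra generated by the entries of a matrix $u = u_V$ subject to
$u^tEu = E$ and $uE^{-1}u^t = E^{-1}$. We claim that (a) holds in Theorem~\ref{thm-main}, but not~(c).

By~\cite[Th.~1.1]{Bi}, the comodule category of~$H$ is equivalent to that of $\mathcal O(SL_q(2))$,
where $q+q^{-1} = -m(\lambda+\lambda^{-1})$.
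As $q$ is not a root of unity, $H$ is cosemisimple (see~\cite{PW}); in particular its antipode is bijective.
The identity $ab = b_1a_1\{a_2,b_2\}$ and~\eqref{ad} show that $H/H(H')^+ = H_{\ab}$.
This is the coordinate algebra of the isometry group of~$E$, namely~$GL_m$.
A Hopf algebra with bijective antipode which is faithfully flat over a right coideal subalgebra~$D$
is an injective comodule over $H/HD^+$ \cite[Th.~2.1]{MW}.
If (c) held, the direct summand~$k$ of~$H$ would thus be an injective $GL_m$-module.
This is false in characteristic~$p$.

Now put $T = T_V$, $X = X_V$ and $F = (T^t)^{-1}ET^{-1}$.
The matrices $E$ and~$E^{-1}$ define colinear maps $V\otimes V\to k$ and $k\to V\otimes V$.
By~\eqref{fS}, the entries of $F$ and~$F^{-1}$ lie in~$\cB$, and
\[
X^tFX = E \, , \qquad XE^{-1}X^t = F^{-1} \, .
\]
Let $Z$ be the specialization at $\chi:\cB\to K$.
The matrix $F^{-1}F^t = TE^{-1}E^tT^{-1}$ is killed by $(z-\lambda)(z-\lambda^{-1})$, and so is its image under~$\chi$.
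The two eigenspaces of this image are isotropic for~$\chi(F)$ and dual to each other.
Hence $\chi(F) = P^tEP$ for some $P\in GL_{2m}(K)$.
Then $u\mapsto PX$ defines a morphism of comodule algebras $K\otimes H\to Z$.
It is bijective by the fundamental theorem on Hopf modules, since the coinvariants of~$Z$ are the scalars.
So (b) holds, and with it~(a).
\end{exa}

\section{Freeness results}\label{free}

\subsection{Integrality or freeness}

Once faithful flatness is granted, the behaviour of~$\cS$ depends on whether $H_{\ab}$ is \emph{algebraic},
that is, whether all its elements are algebraic over~$k$.

\begin{theorem}\label{thm-free}
Let $H$ be any Hopf algebra.

(a) The algebra $S(t_H)_{\Theta}$ is integral over~$\cB_H$ if and only if it is faithfully flat
and $H_{\ab}$ is algebraic.

(b) If $S(t_H)_{\Theta}$ is faithfully flat over~$\cB_H$ and $H_{\ab}$ is not algebraic, then it is a free $\cB_H$-module.
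\end{theorem}

For instance, $\cS$ is free for every CQG algebra whose character group contains a circle.
The proof of~(b) relies on Bass's theorem that over a Noetherian domain a projective module
which is not finitely generated is free~\cite[Cor.~4.5]{Ba}.
For related results on Hopf subalgebras, see~\cite{Sc}.

\begin{proof}
(a) Suppose that $\cS$ is integral over~$\cB$. It is faithfully flat by~(F1) and lying-over,
and $H_{\ab} = \cS\otimes_{\cB}k$ is integral over~$k$.
Conversely, under the two conditions $\cS\otimes_{\cB}\cS\cong\cS\otimes H_{\ab}$ is integral over~$\cS$ by~(F3),
and integrality descends along a faithfully flat extension.

(b) Put $Q = H_{\ab}$. For a left $Q$-comodule~$W$ of any dimension, let $\Phi(W)$ be the cotensor product
$\cS\,\square_Q\,W$. By~(F3) we have $\cS\otimes_{\cB}\Phi(W)\cong\cS\otimes W$.
So $\Phi$ is exact and commutes with directed unions, and $\Phi(Q) = \cS$.

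Suppose first that $W$ has countably infinite dimension and is a comodule over a finitely generated
Hopf subalgebra~$Q_0$ of~$Q$. We claim that $\Phi(W)$ is free.
The algebra $\Phi(Q_0)$ defines a torsor over~$\cB$ under $\Spec Q_0$.
Being of finite presentation, this torsor comes from one over a finitely generated subalgebra~$\cB_0$ of~$\cB$
\cite[\S\S8, 11]{EGA}. Then $\Phi(W) = \cB\otimes_{\cB_0}P$, where $P$ is the $\cB_0$-module associated with~$W$.
Write $W$ as an increasing union of finite-dimensional subcomodules.
This gives a filtration of~$P$ whose successive quotients are finitely generated projective.
So $P$ is projective of infinite rank over the Noetherian domain~$\cB_0$, hence free. The claim follows.

By hypothesis, $Q$ has a finitely generated Hopf subalgebra~$Q_1$ of infinite dimension.
Well-order the finite-dimensional subcoalgebras~$C_i$ of~$Q$ and set $W_i = \sum_{j<i}Q_1C_j$.
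We obtain a continuous chain of subcomodules exhausting~$Q$.
Each quotient $W = W_{i+1}/W_i$ is a quotient of~$Q_1C_i$. It thus has at most countable dimension,
and is a comodule over the Hopf subalgebra generated by $Q_1$ and~$C_i$.

If $W\neq0$, then it is infinite-dimensional. Indeed, a commutative Hopf algebra is faithfully flat
over its Hopf subalgebras~\cite{Ta2}. So $Q\otimes_{Q_1}W$ is a non-zero Hopf module over~$Q$, hence a free $Q$-module.
Therefore $Q_1$ acts faithfully on~$W$.

By the claim, all successive quotients of the chain $(\Phi(W_i))$ are free $\cB$-modules. Hence so is~$\cS$.
\end{proof}

\subsection{Failure of freeness}

In the integral case $\cS$ need not be free. We use the following obstruction.

\begin{lemma}\label{lem-sign}
Let $H$ be finite-dimensional and suppose that $H_{\ab}$ is the algebra of functions on a finite group~$N$.
If $\cS$ is free over~$\cB$, then $\cS$ has a unit~$d$ such that $\kappa\cdot d = \sgn(\kappa)\,d$ for all $\kappa\in N$,
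where $\sgn(\kappa)$ is the signature of the translation by~$\kappa$ on~$N$.
\end{lemma}

\begin{proof}
By~(F3), the ring extension $\cB\subset\cS$ is Galois with group~$N$.
If $(a_i)$ is a basis of~$\cS$, then $d = \det(\nu\cdot a_i)_{\nu,i}$ is the determinant of the isomorphism
$\cS\otimes_{\cB}\cS\to\prod_{\nu\in N}\cS$. It has the required properties.
\end{proof}

The action of~$N$ is given by $\kappa\cdot T_V = T_V\,\kappa(u_V)$, where $\kappa$ is viewed as a character of~$H$.
If $k$ is algebraically closed, $\cS$ is obtained from a polynomial algebra by inverting the irreducible
polynomials $\det T_V$, for $V$ simple. Its units are then the non-zero scalar multiples of Laurent monomials
in these determinants.

\begin{prop}\label{prop-notfree}
The $\cB_H$-module $S(t_H)_{\Theta}$ fails to be free for

(a) a semisimple Hopf algebra of dimension~$360$ over~$\CC$;

(b) a cocommutative Hopf algebra of dimension~$24$ over~$\QQ$.
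\end{prop}

Thus neither Theorem~3.6 nor Theorem~3.8 of~\cite{KM1} can be strengthened to freeness.

\begin{proof}
(a) Let $\Gamma = \mathfrak A_6\cong PSL_2(9)$ and let $P\cong(\ZZ/3)^2$ be a Sylow $3$-subgroup.
Distinct conjugates of~$P$ meet trivially.
The normalizer of~$P$ is $N = P\rtimes\langle\kappa\rangle$, where $\kappa$ has order~$4$ and acts on~$P$ with determinant~$1$.
Choose a non-degenerate alternating bicharacter~$\omega$ of the dual group~$\widehat P$; it is $N$-invariant.
It is a two-cocycle on the algebra $\CC\widehat P$ of functions on~$P$.
Pull it back to the algebra of functions on~$\Gamma$, and let $H$ be the resulting cocycle deformation.

The left and right translations by~$P$ grade $H$ by $\widehat P\times\widehat P$.
The product of two functions of degrees $(a,b)$ and $(a',b')$ is their usual product times
$\omega(a,a')\,\omega(b,b')^{-1}$.
As in~\cite{EG}, the algebra~$H$ is a direct product indexed by the double cosets~$PgP$.
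If $g\in N$, the product on the corresponding factor is unchanged, by the invariance of~$\omega$.
If $g\notin N$, then $P\times P$ acts freely on~$PgP$, and the factor is a non-degenerate twisted group algebra
of $\widehat P\times\widehat P$, that is, $M_9(\CC)$.
So $H$ is semisimple and $H_{\ab}$ is the algebra of functions on~$N$.

The simple $H$-comodules are the irreducible representations of the perfect group~$\Gamma$.
Hence $\det\kappa(u_V) = 1$ for all of them, and $\kappa$ fixes every unit of~$\cS$.
But $\kappa$ permutes~$N$ in nine cycles of length~$4$, so that $\sgn(\kappa) = -1$.
By Lemma~\ref{lem-sign}, the module~$\cS$ is not free.

(b) We use Galois descent, as Oberst and Schneider did for Hopf subalgebras~\cite{OS}.
Identify the Galois group of $K = \QQ(\sqrt2,\sqrt3)$ with the normal Klein four-subgroup of~$\mathfrak S_4$.
Let it act semilinearly on $K\mathfrak S_4$ by conjugation, and let $H$ be the Hopf algebra of invariants.
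Then $H_{\ab}$ is the algebra of functions on $N = \{\eps,\kappa\}$, where $\kappa$ is the sign character of~$\mathfrak S_4$.

In $K\otimes\cS = K[\,t_g^{\pm1}\mid g\in\mathfrak S_4\,]$, a unit of~$\cS$ has the form $c\prod_g t_g^{m_g}$,
with $m_g$ constant on the orbits of the Klein group.
No odd permutation centralizes this group, so its orbits on odd permutations have even size.
Therefore $\kappa$ fixes every unit of~$\cS$. As $\kappa$ acts on~$N$ as a transposition, Lemma~\ref{lem-sign} applies again.
\end{proof}

Theorems~\ref{thm-pointed} and~\ref{thm-free} reduce freeness to faithful flatness except in one case.

\begin{Qu}
Let $H$ be a non-pointed Hopf algebra such that $S(t_H)_{\Theta}$ is integral over~$\cB_H$.
Is there a criterion in terms of~$H$ for this module to be free?
It is free if $H$ is commutative~\cite[Th.~3.13]{KM1}, but not in the examples of Proposition~\ref{prop-notfree}.
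\end{Qu}

\end{document}
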